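\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{prg}[thm]{}

\newcommand{\ph}{\varphi}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Eff}{\operatorname{Eff}}
\calclayout

\title[Fano $n$-folds with $b_2>2n$]{Classification of Fano $n$-folds with independent centers and $b_2>2n$}
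\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth complex Fano variety of arbitrary dimension $n$. We assume that $X$ has independent centers: it has no small contraction, and every birational contraction of relative Picard number two has reducible center. We prove that if $\rho_X>2n$, then $X$ has a direct factor which is either a del Pezzo surface of degree at most $5$, or the blow-up of a cubic $4$-fold along eight planes (Th.~\ref{main}). Consequently, if $\rho_X>9n/4$, then $X$ splits off a del Pezzo surface (Cor.~\ref{threshold}). The constant $9/4$ is optimal, and for $n=4$ it gives Casagrande's threshold $\rho_X>9$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent In low dimensions, a smooth complex Fano variety $X$ whose Picard number $\rho_X$ is large has a del Pezzo surface as a direct factor. For $3$-folds this happens when $\rho_X>5$, by Mori and Mukai \cite{MM}. For $4$-folds it happens when $\rho_X>9$, by a theorem of Casagrande \cite[Th.~1.1]{Cas25}, which improves \cite{Cas24}. A similar behaviour is expected in every dimension $n$; it would explain the conjectural bound $\rho_X\leq 9n/2$ (see \cite[Introduction]{Cas08} and \cite[Rem.~12]{AN}). For toric Fano manifolds one has $\rho_X\leq 2n$ \cite{Cas06}, and there are splitting theorems close to this bound \cite{AN}.

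Here we find the exact threshold, in all dimensions, for the following class.

\begin{definition}\label{def}
A smooth Fano variety $X$ has {\bf independent centers} if it has no small elementary contraction, and if $\sigma(\Exc(\sigma))$ is reducible for every birational contraction $\sigma\colon X\to Y$ with $\rho_X-\rho_Y=2$.
\end{definition}

The second condition says that $\sigma$ has two exceptional divisors, and that neither center is contained in the other. Nothing is required of the dimension or the singularities of the centers, of the singularities of $Y$, or of the contractions of fiber type. The class is closed under taking products and direct factors. It contains the del Pezzo surfaces, and all Fano $4$-folds with $\rho\geq 7$ and no small elementary contraction \cite[Prop.~8.8]{Cas25}.

By an {\bf eight-plane $4$-fold} we mean a smooth Fano $4$-fold obtained from a cubic $4$-fold, with at most isolated ordinary double points, by blowing up successively eight planes that meet pairwise in a point. It has $\rho=9$. These varieties were singled out in \cite[Th.~1.2]{Cas25}, and Secci \cite{Sec} has shown that they exist. Our main result is the following.

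\begin{thm}\label{main}
Let $X$ be a smooth Fano variety of dimension $n$ with independent centers. If $\rho_X>2n$, then $X\cong M\times X'$, where $M$ is either a del Pezzo surface with $\rho_M\geq 5$, or an eight-plane $4$-fold.
\end{thm}

Thus, in this class, the varieties that exceed the toric bound and are not products occur only in dimensions $2$ and $4$, and they are all known. By iterating we get a structure theorem.

\begin{corollary}\label{structure}
Every smooth Fano variety with independent centers is a product
$$S_1\times\cdots\times S_a\times Y_1\times\cdots\times Y_b\times X_0\qquad(a,b\geq 0),$$
where the $S_i$ are del Pezzo surfaces with $\rho_{S_i}\geq 5$, the $Y_i$ are eight-plane $4$-folds, and $\rho_{X_0}\leq 2\dim X_0$.
\end{corollary}

\begin{corollary}\label{threshold}
Let $X$ be a smooth Fano variety of dimension $n$ with independent centers. If $\rho_X>9n/4$, then $X\cong S\times X'$ with $S$ a del Pezzo surface.

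If $\rho_X=9n/4$, then either the same conclusion holds, or $X$ is a product of eight-plane $4$-folds.
\end{corollary}

Both constants $2$ and $9/4$ are optimal, see Ex.~\ref{sharp}. The inequality $\rho_X\leq 9n/2$ for this class is an immediate consequence of Cor.~\ref{structure}.

Let us state the limits of these results. We do not settle the problem for arbitrary Fano varieties: we have not been able to treat small contractions or nested centers. Moreover the $4$-dimensional results of \cite{Cas25} are an ingredient of the proof, and we do not reprove them. What is new is that, in any dimension, an excess of $\rho_X$ over $2n$ always comes from a surface or a $4$-fold, and that this surface or $4$-fold is a direct factor.

\medskip

\noindent{\bf Faces of the effective cone.} We construct a tower of contractions of $X$, one face of the effective cone at a time; the dictionary between faces and contractions of fiber type is the one in \cite[\S 3]{Cas25}. A step of the tower accounts for some number $s$ of divisor classes and some number $d$ of dimensions. When $\rho_X>2n$ there is a step with $s>2d$. We can arrange that it is given by a face of a special kind, that we call a core (Prop.~\ref{existence}).

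\medskip

\noindent{\bf The intersection form.} Let $Q$ be the top self-intersection, seen as a polynomial in the divisor class. If $E$ is the locus of an extremal ray, then the derivative of $Q$ in the direction $E$ is divisible by the linear form given by the ray. On a core with $s>2d$ these divisibilities force $d$ to be even, and they produce a quadratic form that behaves like the intersection form of a del Pezzo surface. Evaluating it on the anticanonical class gives $d\in\{2,4\}$ (Prop.~\ref{bound}).

The idea of bounding Picard numbers through the combinatorics of divisorial rays, in analogy with hyperbolic reflection groups, goes back to Nikulin's diagram method for surfaces and $3$-folds \cite{Nik}. From that circle of ideas we use only Vinberg's theorem on compact right-angled polytopes.

\medskip

\noindent{\bf Splitting.} When $d=2$ we show that the Lefschetz defect of $X$ is at least $4$, and we apply \cite{Cas12}. When $d=4$ the Lefschetz defect is of no help, and we construct the two projections directly.

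\medskip

The paper is organized as follows. Section \ref{prel} contains the notation and the results that we quote. Cores are introduced in Section \ref{faces}, and their intersection form is studied in Section \ref{form}. In Section \ref{split} we prove the splitting and deduce the results above. Section \ref{examples} contains examples.

\section{Notation and preliminaries}\label{prel}
\noindent We work over $\mathbb{C}$ and use the standard terminology of \cite{KM}. The spaces of real one-cycles and of real divisors modulo numerical equivalence are denoted by $\N(X)$ and $\Nu(X)$. For a closed subset $Z\subset X$, $\N(Z,X)$ is the image of $\N(Z)$ in $\N(X)$. We write a divisor and its class with the same symbol. The linear span of a cone $\ph$ is $\R\ph$, and ``interior'' means relative interior.

If $X$ is a smooth Fano variety, it is a Mori dream space \cite[Cor.~1.3.2]{BCHM}. In particular $\NE(X)$ and $\Eff(X)$ are rational polyhedral, and every rational nef class defines a contraction. A line bundle of degree zero on the curves contracted by a contraction of $X$ is the pullback of a line bundle \cite[Th.~3.7]{KM}.

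\begin{thm}[\cite{Cas12}, Th.~1.1]\label{defect}
Let $X$ be a smooth Fano variety containing a prime divisor $D$ with $\codim\N(D,X)\geq 4$. Then $X\cong S\times X'$, where $S$ is a del Pezzo surface with $\rho_S\geq 5$.
\end{thm}

\begin{thm}[\cite{Cas25}, Theorems 1.1 and 8.1]\label{four}
Let $F$ be a smooth Fano $4$-fold which is not a product of surfaces. Then $\rho_F\leq 9$. If $\rho_F=9$ and $F$ has no small elementary contraction, then $F$ is an eight-plane $4$-fold. The planes can be blown up in any order, and the common point of two of them is a smooth point of the cubic, lying on no third plane.
\end{thm}

In the last case, the exceptional divisors $E,E'$ over two of the planes meet along $\pr^1\times\pr^1$, where they restrict to $\mathcal{O}(-1,0)$ and $\mathcal{O}(0,-1)$. Hence $E^2\cdot (E')^2=1$.

\begin{thm}[\cite{AW}, Th.~4.1]\label{ando}
Let $\sigma\colon X\to Y$ be a birational contraction of a smooth quasi-projective variety, with $-K_X$ relatively ample and all fibers of dimension at most one. Then $Y$ is smooth, and $\sigma$ is the blow-up of a smooth subvariety of codimension $2$.
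\end{thm}

\begin{thm}[Vinberg, see \cite{PV}]\label{vinberg}
A compact right-angled polytope in real hyperbolic space has dimension at most $4$.
\end{thm}

The next lemma contains all that we use of Def.~\ref{def}.

\begin{lemma}\label{basic}
Let $X$ be a smooth Fano variety with independent centers, and let $\E$ be the set of exceptional divisors of its elementary birational contractions.
\begin{enumerate}[$(a)$]
\item For $E\in\E$ there is a unique $E$-negative extremal ray $R_E$ of $\NE(X)$.
\end{enumerate}
Let $\ell_E$ be the generator of $R_E$, seen as a linear form on $\Nu(X)$, such that $\ell_E(E)=-1$. Then $\ell_E(D)\geq 0$ for every prime divisor $D\neq E$, and:
\begin{enumerate}[$(a)$]\setcounter{enumi}{1}
\item an effective $\R$-divisor $D$ is nef if and only if $\ell_E(D)\geq 0$ for every component $E$ of $D$ that belongs to $\E$;
\item for distinct $E,E'\in\E$, either $\ell_E(E')=\ell_{E'}(E)=0$, or $\ell_E(E')\,\ell_{E'}(E)\geq 1$.
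\end{enumerate}
\end{lemma}
\begin{proof}
The vertices of a polytope lying in an open half-space span a connected subgraph of its edge graph. So if there are two $E$-negative extremal rays, there are two that span a face of $\NE(X)$. The contraction of this face has exceptional locus $E$, hence irreducible center, against our assumption. This gives $(a)$. The curves in $R_E$ cover $E$, so that $\ell_E(D)\geq 0$ for $D\neq E$. An extremal ray on which an effective divisor is negative is birational, hence divisorial, and $(b)$ follows.

Suppose that $\ell_E(E')\,\ell_{E'}(E)<1$, and let $A$ be ample. Then there are positive rational numbers $x,y$ such that $A+xE+yE'$ is zero on $R_E$ and $R_{E'}$. This divisor is big, and it is positive on the other extremal rays. It defines a birational contraction $\sigma$ of relative Picard number two, with $\Exc(\sigma)=E\cup E'$. If $\ell_{E'}(E)>0$, then $E$ meets every curve in $R_{E'}$, so that $\sigma(E')\subset\sigma(E)$ and the center is irreducible. Therefore $\ell_{E'}(E)=0$, and likewise $\ell_E(E')=0$.
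\end{proof}

In the first case of $(c)$ we say that $E$ and $E'$ are {\bf orthogonal}. A subset $J\subset\E$ is orthogonal if its elements are pairwise orthogonal. Then, for $A$ ample, the class $A+\sum_{E\in J}\ell_E(A)E$ is nef, and it defines a birational contraction $\sigma_J$ with $\NE(\sigma_J)=\sum_{E\in J}R_E$. If instead $E\neq E'$ are not orthogonal, then $\ell_E(E')E+E'$ is nef.

We will often use that an irreducible curve $C$ with $E\cdot C\leq 0$ is either disjoint from $E$ or contained in it.

\begin{lemma}\label{hodge}
Let $g\colon Y\to T$ be a surjective morphism of irreducible projective varieties, and $D$ a nef, effective Cartier divisor on $Y$ whose support does not dominate $T$. Assume that every component of $\Supp D$ is covered by curves $C$, contracted by $g$, with $D\cdot C>0$. Then $D=0$.
\end{lemma}
\begin{proof}
Suppose that $D\neq 0$, and set $k:=\dim g(\Supp D)$, so that $k<\dim T$ and $k\leq \dim Y-2$. Let $A$ be ample on $Y$, and $M$ the pullback of an ample divisor on $T$. By the Hodge index theorem, the form $(u,v):=u\cdot v\cdot M^k\cdot A^{\dim Y-k-2}$ has at most one positive eigenvalue.

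Every component of $D$ gives a non-negative contribution to $(D,D)$. For a component $\Theta$ with $\dim g(\Theta)=k$ the contribution is positive, because $D$ is nef and numerically non-trivial on the general fiber of $g_{|\Theta}$. Thus $(D,D)>0$. Since $(D,M)=0$ and $(M,M)\geq 0$, the class $M$ is in the kernel of the form. This contradicts $(M,A)>0$.
\end{proof}

\section{Faces of the relative effective cone}\label{faces}
\noindent From now on $X$ is a smooth Fano variety with independent centers.

\begin{prg}\label{setting}
Let $g\colon X\to T$ be a contraction of fiber type, possibly onto a point, and let $F$ be a general fiber, which is a smooth Fano variety. Set $W_g:=\N(F,X)^{\perp}$. By \cite[Lemmas 3.1 and 3.3]{Cas25}, $W_g$ is spanned by the prime divisors that do not dominate $T$. Moreover $W_g\cap\Eff(X)$ spans $W_g$, and it is the smallest face of $\Eff(X)$ containing the pullback of an ample class of $T$. When $g$ is birational we set $W_g:=\Nu(X)$.

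Let $V:=\Nu(X)/W_g$, which is the image of $\Nu(X)$ in $\Nu(F)$. The image $\Eff_g\subset V$ of $\Eff(X)$ is a strictly convex polyhedral cone. We call a class in $V$ {\bf nef} if it is the image of a nef class. Set
$$\E_g:=\{E\in\E\,|\,g(E)=T\text{ and }R_E\subset\NE(g)\}.$$
For $E\in\E_g$ the fiber $F$ contains curves of $R_E$, so that $\ell_E$ is a linear form on $V$.
\end{prg}

\begin{lemma}\label{nef}
For $x\in V$ the following are equivalent:
\begin{enumerate}[$(i)$]
\item $x$ is nef;
\item $x$ is nef on the very general fiber of $g$;
\item $x\in\Eff_g$ and $\ell_E(x)\geq 0$ for every $E\in\E_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $(i)$ implies $(ii)$. A rational class that is ample on a general fiber lies in $\Eff_g$, and this cone is closed, so $(ii)$ implies $(iii)$. Assume $(iii)$, and represent $x$ by an effective $\R$-divisor $D$ all of whose components dominate $T$. A $D$-negative extremal ray of $\NE(g)$ would be $R_E$ for some component $E$ of $D$, and $E$ would be in $\E_g$. Hence there is no such ray, and $D$ becomes nef after adding the pullback of a sufficiently ample divisor of $T$.
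\end{proof}

Following \cite{Cas25}, a face of $\Eff_g$ is {\bf fixed} if it contains no non-zero nef class, and {\bf movable} otherwise. A one-dimensional face is generated by a prime divisor, which is either in $\E_g$ or nef in $V$; and every $E\in\E_g$ generates a one-dimensional face. If the one-dimensional faces of a face $\ph$ are all fixed, we call the corresponding elements of $\E_g$ the {\bf vertices} of $\ph$. In this case $x\in\ph$ is nef if and only if $\ell_G(x)\geq 0$ for every vertex $G$.

The vertices of a fixed face are pairwise orthogonal. Conversely, an orthogonal subset of $\E_g$ is linearly independent and generates a fixed face. Indeed if $\ell_E$ vanishes on a face $\eta$, then $\eta+\R_{\geq0}E$ is a face \cite[Lemma 2.1]{Cas25}.

\begin{definition}\label{cusp}
A {\bf cusp} is a face $\tau$ of $\Eff_g$ with vertices $E_1,E_1',\dotsc,E_r,E_r'$ such that:
\begin{enumerate}[$\bullet$]
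\item vertices with different indices are orthogonal;
\item $\ell_{E_i}(E_i')\,\ell_{E_i'}(E_i)=1$ for every $i$;
\item the classes $N_i:=\ell_{E_i}(E_i')E_i+E_i'$ are all proportional in $V$.
\end{enumerate}
We call $\{E_i,E_i'\}$ the pairs of $\tau$, and we set $\gamma_i:=\ell_{E_i'}(E_i)\,\ell_{E_i}+\ell_{E_i'}$.
\end{definition}

All the forms $\ell_{E_i},\ell_{E_i'}$ vanish on $N_1$, so that $N_1,E_1,\dotsc,E_r$ is a basis of $\R\tau$. The forms $\gamma_i$ vanish on $\tau$, hence the only nef classes in $\tau$ are the multiples of $N_1$. The model is the face given by the singular fibers of a conic bundle on a surface.

\begin{definition}\label{core}
A {\bf core} is a face $\ph$ of $\Eff_g$, of dimension $s\geq 3$, such that:
\begin{enumerate}[$(a)$]
\item every proper face of $\ph$ is either fixed, or a cusp of dimension $s-1$;
\item there is $x\in\ph$ with $\ell_G(x)>0$ for every vertex $G$ of $\ph$.
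\end{enumerate}
\end{definition}

By $(b)$, the nef classes in a core $\ph$ span $\R\ph$.

\begin{proposition}\label{existence}
The cone $\Eff_g$ has a non-zero face $\ph$, with a nef class in its interior, such that either $\dim\ph\leq 2$, or $\ph$ is a core.
\end{proposition}
\begin{proof}
Let $t$ be the minimal dimension of a movable face, and let $\tau$ be any movable face of dimension $t$. Every non-zero nef class of $\tau$ is in its interior. We can assume that $t\geq 3$, so that all one-dimensional faces of $\Eff_g$ are fixed.

\smallskip

\emph{We show that $\tau$ is a core or a cusp.} If it is not a core, then there is a vertex $E$ such that $\ell_E$ vanishes on all the nef classes of $\tau$. Since $\ell_E$ vanishes at an interior point, there is a vertex $E'$ with $\ell_E(E')>0$. The class $N:=E+\ell_{E'}(E)E'$ is nef, hence $\ell_E(N)=0$, namely $\ell_E(E')\,\ell_{E'}(E)=1$. The form $\ell_{E'}(E)\ell_E+\ell_{E'}$ is non-negative on every vertex and vanishes at the interior point $N$, so it vanishes on $\tau$. Therefore all the other vertices are orthogonal to $E$ and $E'$, and $\ell_G(N)=0$ for every vertex $G$.

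Now let $G$ be any vertex. As before, there is a vertex $G'$ with $\ell_G(G')>0$. The form $\ell_{G'}(G)\ell_G+\ell_{G'}$ is non-negative on every vertex and vanishes at $N$, hence on $\tau$. This gives the first two conditions in Def.~\ref{cusp}. If some $N_i$ were not proportional to $N$, a non-zero linear combination of the two would be a nef class on the boundary of $\tau$. Thus $\tau$ is a cusp.

\smallskip

\emph{We are left with the case where every movable face of dimension $t$ is a cusp.} Fix such a face $\tau$. The form $\gamma_1$ vanishes on $\tau$ and is positive on ample classes. Hence there is a face $\ph\supset\tau$, of dimension $t+1$, on which $\gamma_1$ is not identically zero. It satisfies Def.~\ref{core}$(a)$.

Let $S$ be a vertex of $\ph$ outside $\tau$. Then $\gamma_1(S)>0$, so that $\ell_S(N_1)>0$ by Lemma \ref{basic}$(c)$. For every $i$ we get $\ell_S(N_i)>0$, and then $\gamma_i(S)>0$ by the same lemma. Adding to one such $S$ a suitable linear combination of the $E_i$'s, we find a class $D$ on which all the forms $\ell_{E_i}$ and $\ell_{E_i'}$ are positive. For small $\varepsilon>0$ the class $N_1+\varepsilon D$ lies in $\ph$ and satisfies Def.~\ref{core}$(b)$.
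\end{proof}

\begin{lemma}\label{step}
Let $\ph$ be a non-zero face of $\Eff_g$ with a nef class in its interior. Then $g$ factors through a contraction $g_\ph\colon X\to T_\ph$ such that $W_{g_\ph}/W_g=\R\ph$. Its restriction to $F$ is a contraction $F\to Z_\ph$, every nef class of $\ph$ is a pullback from $Z_\ph$, and
$$d(\ph):=\dim Z_\ph=\dim T_\ph-\dim T\geq 1.$$
\end{lemma}
\begin{proof}
Take a rational class $x$ in the interior of the cone of nef classes of $\ph$; it lies in the interior of $\ph$. Lift it to a rational nef class on $X$, add the pullback of an ample class of $T$, and let $g_\ph$ be the associated contraction. The smallest face of $\Eff(X)$ containing this sum is the inverse image of $\ph$, so the first statement follows from \ref{setting}. If $y\in\ph$ is nef, then $x-\varepsilon y$ is nef for small $\varepsilon$, hence $y$ is trivial on the fibers of $F\to Z_\ph$.
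\end{proof}

Let $\ph$ be a core of dimension $s$, with set of vertices $\K$. For an orthogonal subset $J\subset\K$ we set
\begin{gather*}
\K_J:=\{G\in\K\smallsetminus J\,|\,J\cup\{G\}\text{ is orthogonal}\},\\
V_J:=\{v\in\R\ph\,|\,\ell_E(v)=0\text{ for all }E\in J\},
\end{gather*}
and we denote by $\ph_J\subset V_J$ the cone generated by $\K_J$. We write $\K_G$ and $V_G$ when $J=\{G\}$.

\begin{lemma}\label{link}
Assume that $|J|\leq s-3$.
\begin{enumerate}[$(a)$]
\item The cone $\ph_J$ spans $V_J$, and its faces correspond to the faces of $\ph$ containing $J$.
\item There is $x_J\in\ph_J$ with $\ell_G(x_J)>0$ for every $G\in\K_J$.
\item Every $v\in V_J$ with $\ell_G(v)>0$ for all $G\in\K_J$ lies in the interior of $\ph_J$. The forms $\ell_G$, for $G\in\K_J$, span $V_J^*$.
\item The graph on $\K_J$ whose edges are the non-orthogonal pairs is connected.
\item If $|J|\leq s-4$, so is the graph whose edges are the orthogonal pairs.
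\end{enumerate}
\end{lemma}
\begin{proof}
The map $v\mapsto v+\sum_{E\in J}\ell_E(v)E$ is the projection of $\R\ph$ onto $V_J$ along the span of $J$. The one-dimensional faces of the image of $\ph$ come from the faces of dimension $|J|+1\leq s-2$ containing $J$, and these are fixed. So the image of $\ph$ is $\ph_J$. This gives $(a)$, and we obtain $(b)$ by projecting the class $x$ of Def.~\ref{core}. If $|J|\leq s-4$, the $2$-dimensional faces of $\ph_J$ are generated by orthogonal pairs, which gives $(e)$.

For $(c)$, suppose that the segment from $x_J$ to $v$ meets the boundary of $\ph_J$ at a point $w$. Then $w$ is a non-zero nef class in a proper face of $\ph$ containing $J$. This face is a cusp with $s-2>|J|$ pairs, so it has a vertex $G\in\K_J$, and $\ell_G(w)=0$, a contradiction. In particular, if all the $\ell_G$ vanish at $u\in V_J$, then $x_J+\R u\subset\ph_J$, and $u=0$.

For $(d)$, suppose that $\K_J=\K'\sqcup\K''$, where $\K''$ is a connected component and $\K'\neq\emptyset$. Write $x_J=x'+x''$ accordingly, with positive coefficients. Then $x'$ is nef, and $\ell_G(x'')>0$ for all $G\in\K''$. We apply the Perron--Frobenius theorem to the matrix $(\ell_G(G'))_{G,G'\in\K''}$, and find a positive combination $\mu$ of the forms $\ell_G$, $G\in\K''$, which is positive on every element of $\K''$. So $\K'$ generates the face $\ph_J\cap\ker\mu$. For $G\in\K''$ the form $\ell_G$ also vanishes on this face, and it is not proportional to $\mu$, because it takes both signs on $\K''$. We get a movable face of $\ph$ of codimension at least $2$, a contradiction.
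\end{proof}

\section{The intersection form on a core}\label{form}
\noindent In this section $\ph$ is a core of dimension $s$, with set of vertices $\K$, and $d:=d(\ph)$. We denote by $\partial_v$ the derivative of a polynomial function in the direction $v$. For an orthogonal subset $J\subset\K$ we set $\partial_J:=\prod_{G\in J}\partial_G$ and $\ell_J:=\prod_{G\in J}\ell_G$.

\begin{lemma}\label{parity}
Let $P$ be a non-constant homogeneous polynomial on $\R\ph$ such that $\ell_G$ divides $\partial_GP$ for every $G\in\K$. Let $j$ be the maximal cardinality of an orthogonal subset $J\subset\K$ with $\partial_JP\neq 0$. Then $\deg P\geq 2j$, and equality holds if $j\leq s-3$.
\end{lemma}
\begin{proof}
If $G$ and $G'$ are orthogonal then $\partial_{G'}\ell_G=0$. Hence $\ell_J$ divides $\partial_JP$ for every orthogonal $J$, and $\deg P\geq 2j$.

Assume that $j\leq s-3$. If $|J|=j$, then $\partial_JP$ is annihilated by $\partial_G$ for all $G\in\K_J$, and these classes span $V_J$. Therefore $\partial_JP$ is a polynomial in the forms $\ell_E$ with $E\in J$.

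Choose such a $J$ with $\partial_JP\neq 0$. Let $G\in J$ and $I:=J\smallsetminus\{G\}$. Since $\ell_G(x_I)>0$, there is $G'\in\K_I$ with $\ell_G(G')>0$. The forms $\ell_G$ and $\ell_{G'}$ are both positive at $x_I$ and have opposite signs at $G$, so they are independent on $V_I$. The polynomial
$$\partial_{G'}\partial_{J}P=\partial_G\partial_{I\cup\{G'\}}P$$
depends only on the $\ell_E$ with $E\in I\cup\{G\}$, and also only on those with $E\in I\cup\{G'\}$. So it depends only on those with $E\in I$. On the other hand it equals $\ell_G(G')$ times the partial derivative of $\partial_JP$ with respect to the variable $\ell_G$. Thus $\partial_JP$ has degree at most one in each of its $j$ variables, and $\deg P\leq 2j$.
\end{proof}

Let $Q$ be the polynomial on $V$ given by $Q(v):=(v_{|F})^{\dim F}$.

\begin{lemma}\label{derivative}
Assume that $s>2d$. Then $d=2j$ is even. There are a non-zero polynomial $\omega$ on $V$, invariant under translation by $\R\ph$, and constants $\kappa_J$, not all zero, such that
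\begin{equation}\label{key}
\partial_JQ=\kappa_J\,\omega\,\ell_J\quad\text{for every orthogonal $J\subset\K$ with $|J|=j$.}
\end{equation}
In particular $\partial_u\partial_JQ=0$ for every $u\in V_J$.

If $\kappa_J\neq 0$ and $G\in J$, then the general non-trivial fiber of the contraction of $R_G$ is a curve $C$ with $-K_X\cdot C=1$ and $G\cdot C=-1$. Thus $\ell_G$ takes integral values on divisors, and $\ell_G(-K_X)=1$.
\end{lemma}
\begin{proof}
Let $G\in\K$, and let $\sigma$ be the contraction of $R_G$. The classes in $\ker\ell_G$ are pullbacks from $\sigma(F)$, and $\dim\sigma(G\cap F)\leq\dim F-2$. Hence $\ell_G$ divides $\partial_GQ$. If the non-trivial fibers of $\sigma$ have dimension at least $2$, then $\dim\sigma(G\cap F)\leq\dim F-3$, and $\ell_G^2$ divides $\partial_GQ$.

The classes $u\in\R\ph$ are pullbacks from $Z_\ph$; let $P(u)$ be their top self-intersection on $Z_\ph$. For $w\in V$, the polynomial $u\mapsto Q(w+u)$ has degree at most $d$, and its part of degree $d$ is $\omega(w)P(u)$. Here $\omega(w)$ is, up to a binomial coefficient, the top self-intersection of $w$ on a general fiber of $F\to Z_\ph$. Taking the parts of top degree in $u$, we see that $\ell_G$ divides $\partial_GP$.

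We apply Lemma \ref{parity} to $P$. Since $s>2d\geq 4j$, we have $j\leq s-3$, so that $d=2j$. If $|J|=j$, then $\partial_JP=\kappa_J\ell_J$ for a constant $\kappa_J$. The polynomial $\partial_JQ$ is divisible by $\ell_J$ and has degree at most $j$ along $\R\ph$. Hence the quotient is invariant under translation by $\R\ph$, and comparing the parts of top degree gives \eqref{key}.

If $\kappa_J\neq 0$ and $G\in J$, then $\ell_G^2$ does not divide $\partial_JQ$, so it does not divide $\partial_GQ$. Therefore $\sigma(G)$ has codimension $2$. Cutting with general hyperplane sections of the target, we reduce to the contraction of a $(-1)$-curve on a smooth surface, and the last statement follows.
\end{proof}

\begin{lemma}\label{polar}
In the setting of Lemma \ref{derivative}, let $I$ be an orthogonal subset with $|I|=j-1$, contained in some $J$ with $\kappa_J\neq 0$. Then $\lambda_G:=|\kappa_{I\cup\{G\}}|$ is non-zero for every $G\in\K_I$, and there is a linear map
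$$\beta\colon V_I\longrightarrow V^*\quad\text{with}\quad\beta(G)=\lambda_G\ell_G\ \text{ for every }G\in\K_I.$$
The bilinear form $b(u,v):=\beta(u)(v)$ on $V_I$ is symmetric and non-degenerate.
\end{lemma}
\begin{proof}
By \eqref{key}, $u\mapsto \partial_u\partial_IQ/(\omega\ell_I)$ is a linear map $V_I\to V^*$ that sends $G$ to $\kappa_{I\cup\{G\}}\ell_G$. The symmetry of second derivatives gives
$$\kappa_{I\cup\{G\}}\,\ell_G(G')=\kappa_{I\cup\{G'\}}\,\ell_{G'}(G)\quad\text{for }G,G'\in\K_I.$$
By Lemma \ref{link}$(d)$ the constants $\kappa_{I\cup\{G\}}$ are all non-zero and have the same sign. So $\beta$ is the map above or its opposite, and $b$ is symmetric. It is non-degenerate by Lemma \ref{link}$(c)$.
\end{proof}

Note that $\beta$ takes values in $V^*$, and not only in $V_I^*$. This lets us evaluate it on the anticanonical class, which need not lie in $\R\ph$.

\begin{proposition}\label{bound}
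Let $\ph$ be a core with $s>2d$. Then $d\in\{2,4\}$. If $d=4$, then some facet of $\ph$ is a cusp.
\end{proposition}
\begin{proof}
We keep the notation of Lemma \ref{polar}. We have $s>4j$ and $\dim V_I=s-j+1$. Define $h\in V_I$ by $b(u,h)=\beta(u)(-K_X)$ for all $u\in V_I$. Then $\ell_G(h)=1$ for every $G\in\K_I$. By Lemma \ref{link}$(c)$ we can write $h=\sum a_GG$ with $a_G>0$, so that
\begin{equation}\label{positive}
b(h,h)=\sum_{G\in\K_I} a_G\lambda_G>0.
\end{equation}

\emph{Suppose that no cusp of $\ph$ contains $I$.} Every facet of $\ph_I$ is then generated by pairwise orthogonal vertices. These have negative square, so $b$ has signature $(1,s-j)$. Let $v\in V_I$ be non-zero, with $\ell_G(v)\geq 0$ for all $G\in\K_I$. By Lemma \ref{link}$(c)$, $v$ is a nef class of $\ph_I$. Hence it lies in the interior, and $b(v,v)>0$ as in \eqref{positive}. The inequalities $\ell_G\geq 0$ therefore define a compact polytope in the hyperbolic space of dimension $s-j$.

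If the hyperplanes given by $G$ and $G'$ meet in this space, then $b(G,G')^2<\lambda_G\lambda_{G'}$, that is $\ell_G(G')\ell_{G'}(G)<1$, and they are orthogonal by Lemma \ref{basic}$(c)$. Th.~\ref{vinberg} gives $s-j\leq 4$, hence $j=1$.

\smallskip

\emph{Suppose that $I$ is contained in a cusp $\tau\subset\ph$.} Exactly $r:=s-j-1$ of the $s-2$ pairs of $\tau$ are contained in $\K_I$; let them be $\{E_i,E_i'\}$ for $i=1,\dotsc,r$. The classes $E_1,\dotsc,E_r$ generate a face of $\ph_I$ of codimension $2$. It lies in the facet given by $\tau$, and in one more facet, where we choose a vertex $S\not\in\tau$. This second facet comes from a fixed face or from a cusp, so $S$ is orthogonal to at least $r-1$ of the $E_i$'s.

By integrality we have $\ell_{E_i}(E_i')=\ell_{E_i'}(E_i)=1$, hence $\lambda_{E_i}=\lambda_{E_i'}=:\lambda_i$. The class $N:=(E_i+E_i')/2\lambda_i$ satisfies $b(N,h)=1$, so it does not depend on $i$; moreover $b(N,N)=0$. The classes $u_i:=E_i-E_i'$ are $b$-orthogonal to each other, to $h$, and to $N$, and $b(u_i,u_i)=-4\lambda_i$. Thus $h,N,u_1,\dotsc,u_r$ is a basis of $V_I$, and we write
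$$S=\alpha h+\alpha' N+\sum_{i=1}^r\xi_iu_i,$$
with $\alpha\neq 0$ because $S\not\in\R\tau$. Set $a_i:=\ell_{E_i}(S)$ and $a_i':=\ell_{E_i'}(S)$. Pairing $S$ with $N$, $h$, and $u_i$, we find
$$2\alpha=a_i+a_i',\qquad \alpha'=\lambda_S-\alpha\, b(h,h),\qquad 4\xi_i=a_i'-a_i.$$
In particular $m:=2\alpha$ is a positive integer. The equation $b(S,S)=-\lambda_S$ now reads
\begin{equation}\label{noether}
\alpha^2\,b(h,h)=(1+m)\lambda_S-\frac14\sum_{i=1}^r\lambda_i(a_i-a_i')^2.
\end{equation}
For at least $r-1$ indices we have $a_i=0$ and $a_i'=m$. For each of them
$$\lambda_im=b(E_i',S)=\lambda_S\,\ell_S(E_i')\geq\lambda_S,$$
since $\ell_S(E_i')$ is a positive integer. By \eqref{positive} and \eqref{noether} we get $(r-1)m<4(1+m)$, hence $r\leq 8$. Finally $4j<s=r+j+1\leq j+9$ gives $j\leq 2$.
\end{proof}

For a del Pezzo surface with a conic bundle having $r$ singular fibers, and $S$ a section of self-intersection $-1$, formula \eqref{noether} is the equality $K^2=8-r$.

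\section{Splitting off a surface or a $4$-fold}\label{split}
\noindent We keep the notation of the previous section.

\begin{proposition}\label{two}
Suppose that $\Eff_g$ has a core with $d=2$ and $s\geq 5$. Then $X\cong S\times X'$, where $S$ is a del Pezzo surface with $\rho_S\geq 5$.
\end{proposition}
\begin{proof}
Fix $G\in\K$. For $G'\in\K_G$ we have $\partial_{G'}\partial_GQ=0$ by Lemma \ref{derivative}, hence $G\cap G'\cap F=\emptyset$. By Lemma \ref{link} there is a divisor $L=\sum_{G'\in\K_G}a_{G'}G'$, with positive integral coefficients, such that $\ell_{G'}(L)>0$ for all $G'\in\K_G$. It is nef on $X$ by Lemma \ref{basic}$(b)$, and the support of $L_{|G}$ does not dominate $T$.

Since $G\cdot R_{G'}=0$, every component of $G\cap G'$ is covered by curves in $R_{G'}$. Lemma \ref{hodge} gives $L_{|G}=0$, so that $G$ is disjoint in $X$ from every $G'\in\K_G$. The classes of these divisors span a space of dimension at least $s-1\geq 4$. Thus $\codim\N(G,X)\geq 4$, and we apply Th.~\ref{defect}.
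\end{proof}

\begin{proposition}\label{fourfold}
Suppose that $\Eff_g$ has a core with $d=4$ and $s\geq 9$. Then $X\cong Y\times X'$, where $Y$ is an eight-plane $4$-fold.
\end{proposition}

\begin{prg}[\em Overview of the proof]
We first show that the rays $R_G$, for $G\in\K$, generate a face of $\NE(X)$ whose contraction has relative dimension $4$ (\ref{U}--\ref{face}). This is one of the two projections. The other one is given by a nef combination of the divisors in $\K$. The main point is that its target has dimension $4$; we check this over a general curve in the base, using the smoothness of $X$ (\ref{triple}--\ref{dimZ}). We obtain a finite map from $X$ onto a product, and we compute its degree with Th.~\ref{four} (\ref{degree}--\ref{last}).
\end{prg}

\begin{proof}[Proof of Prop.~\ref{fourfold}]
Here $j=2$. By Lemmas \ref{polar} and \ref{link}$(e)$ we have $\kappa_J\neq 0$ for every orthogonal pair $J\subset\K$. So Lemma \ref{polar} applies to $I=\{G\}$ for every $G\in\K$. For an orthogonal pair $J=\{G,G'\}$, the set $F_J:=G\cap G'\cap F$ is non-empty, of pure codimension $2$ in $F$.

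By Prop.~\ref{bound} we can fix a cusp $\tau\subset\ph$. It has $s-2\geq 7$ pairs $\{E_i,E_i'\}$, and $N_i=E_i+E_i'$.

\begin{prg}\label{U}
Let $U\subset V^*$ be the span of the forms $\ell_G$, for $G\in\K$. We show that the restriction $U\to(\R\ph)^*$ is an isomorphism.

Let $U_G$ be spanned by $\ell_G$ and by the $\ell_{G'}$ with $G'\in\K_G$. By Lemma \ref{polar} it has dimension at most $s$. If $J=\{G,G'\}$ is orthogonal, then $U_G\cap U_{G'}$ contains $\ell_H$ for every $H\in J\cup\K_J$, and these forms span $(\R\ph)^*$ by Lemma \ref{link}$(c)$. Hence $U_G=U_{G'}$, and this space maps isomorphically onto $(\R\ph)^*$. We conclude by Lemma \ref{link}$(e)$.

Therefore $V=\R\ph\oplus U^{\perp}$. For $A\in V$, we denote by $A^{\circ}$ its component in $U^\perp$.
\end{prg}

\begin{prg}\label{complement}
Let $A$ be an ample divisor on $X$. We show that $A^\circ$ is nef, with numerical dimension at most $e:=\dim F-4$ on $F$.

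Let us first check the same properties on every component of $F_J$, for $J$ an orthogonal pair. We have $\partial_u\partial_JQ=0$ for $u\in V_J$, and $V_J$ is spanned by nef classes, so $V_J$ is numerically trivial on $F_J$. The class $A^\circ$ differs from the nef class $A+\sum_{G\in J}\ell_G(A)G$ by an element of $V_J$, hence it is nef on $F_J$. Moreover $\partial_JQ$ vanishes to order two along $U^\perp$ by \eqref{key}, so that $(A^\circ)^{e+1}\cdot A\cdot F_J=0$.

Consider now the contraction $g_\tau$ of Lemma \ref{step}, and its restriction $f\colon F\to Z_\tau$, which is defined by $N_1$. On $F$ we have $N_1\cdot N_2\not\equiv 0$, while $\partial_{N_1}\partial_{N_2}\partial_{N_3}Q=0$; thus $\dim Z_\tau=2$. The supports of $N_1$ and $N_2$ in $F$ are unions of fibers of $f$, so their intersection contains a fiber $F_0$. It lies in the union of four sets $F_J$, hence $A^\circ$ is nef on $F_0$. Then it is nef on the very general fiber of $g_\tau$.

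By Lemma \ref{nef} applied to $g_\tau$, there is $v\in\R\tau$ such that $A^\circ+v$ is nef. All the forms $\gamma_i$ vanish on $A^\circ+v$, so $\ell_{E_i}(v)=0$ for every $i$, and $v$ is a multiple of $N_1$. For $t\gg0$, the class $A^\circ+tN_1$ then defines a contraction $\psi\colon F\to F'$ over $Z_\tau$, and $A^\circ$ is a pullback from $F'$. The fiber $\psi(F_0)$ of $F'\to Z_\tau$ has dimension at most $e$. Hence $\dim F'\leq e+2$, and a general fiber $\Phi$ of $\psi$ has dimension at least $2$.

Both $A^\circ$ and $\R\tau$ are trivial on $\Phi$, and $\R\tau$ is a hyperplane in $\R\ph$. So every $S\in\K$ outside $\tau$ restricts on $\Phi$ to a non-zero multiple of $A$; being effective, it is ample on $\Phi$. Fix such an $S$. The form $\gamma_1$ is not identically zero on $\ph$, so $\gamma_1(S)>0$, and $\ell_S$ does not vanish on $\tau$. Thus $V_S\neq\R\tau$, and there is $S'\in\K_S$ outside $\tau$. Now $S\cap S'$ meets $\Phi$, so that $\psi(F_{\{S,S'\}})=F'$, and our claim follows from the case of $F_{\{S,S'\}}$.
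\end{prg}

\begin{prg}\label{face}
We show that $\Psi:=\sum_{G\in\K}R_G$ is a face of $\NE(X)$, and that the general fiber of its contraction has dimension $4$.

By Lemma \ref{link}$(c)$, the classes in $\R\ph$ on which every $\ell_G$ is non-negative are nef. By duality and \ref{U}, the class of an effective curve which lies in $U$ belongs to $\Psi$.

Let $A_1,\dotsc,A_{\rho_X}$ be ample divisors that span $\Nu(X)$. Let $D$ be the sum of rational nef lifts of the classes $A_k^\circ$, and of the pullback of an ample class of $T$. Then $D$ is nef and vanishes on $\Psi$. A curve in $F$ on which $D$ is zero has class in $U$, hence in $\Psi$.

Let $\Psi'$ be the smallest face of $\NE(X)$ containing $\Psi$; it lies in $D^\perp\cap\NE(g)$. Suppose that $\Psi'$ has extremal rays outside $\Psi$. Such a ray contains no curve of $F$, so it is $R_E$ for some $E\in\E$ that does not dominate $T$. For $G\in\K$ we have $\ell_G(E)=0$, hence $\ell_E(G)=0$ by Lemma \ref{basic}$(c)$. Now $\sum_{G\in\K}\ell_G$ is in the interior of $\Psi'$, so it is a positive combination of all the extremal rays of $\Psi'$. The part of this combination given by the rays outside $\Psi$ is a non-zero element of $U$ that vanishes on $\K$, against \ref{U}. Therefore $\Psi'=\Psi$.

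By \ref{complement} applied to $\sum_kA_k$, the contraction of $F$ defined by $D$ has fibers of dimension at least $4$, and it is the restriction of the contraction of $\Psi$. These fibers are finite over $Z_\ph$, so they have dimension $4$, and the general one surjects onto $Z_\ph$. In particular $\R\ph$ injects into its space of divisor classes.

\smallskip

From now on we replace $g$ with the contraction of $\Psi$. Then:
$$\dim F=4,\qquad \NE(g)=\Psi,\qquad W_g=g^*\Nu(T),\qquad V=\R\ph,\qquad \E_g=\K.$$
Since all nef classes lie in $\ph$, we have $\Eff_g=\ph$, and $\ph$ is still a core with $d=4$.

Let $L=\sum_{G\in\K}a_GG$, with positive integral coefficients, be such that $\ell_G(L)>0$ for all $G\in\K$. Then $L$ is nef and $g$-ample. We denote by $\pi\colon X\to Z$ the associated contraction.
\end{prg}

\begin{prg}\label{triple}
Assume that $\dim T\geq1$. Let $\Gamma\subset T$ be a general complete intersection curve of sufficiently ample divisors, so that $X_\Gamma:=g^{-1}(\Gamma)$ is a smooth $5$-fold. We show that for every orthogonal subset $\{G_1,G_2,G_3\}\subset\K$, the set $\Omega:=G_1\cap G_2\cap G_3\cap X_\Gamma$ is empty.

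Suppose otherwise; note that $\dim\Omega\leq 3$. For $I\subset\{1,2,3\}$, let $\sigma_I\colon X_\Gamma\to X_I$ be the restriction of the contraction of $\sum_{i\in I}R_{G_i}$. Every $G_i$ is non-positive on the curves contracted by these maps, so it is a union of fibers, and the same holds for $\Omega$. Through every point of $\Omega$ there passes a curve of each of the three rays. Hence, for $i\not\in I$, the map $X_I\to X_{I\cup\{i\}}$ has positive dimensional fibers over the image of $\Omega$. In particular $\dim\Omega=3$.

These fibers have dimension exactly one. Otherwise, by taking inverse images, we find a subvariety of $\Omega$ of dimension at least $|I|+2$, contracted to a point by $\sigma_{I\cup\{i\}}$. If $k$ is a remaining index, $\sigma_k$ is finite on this subvariety, and applying $\sigma_k^{-1}\sigma_k$ increases its dimension. After using all the remaining indices we reach a subset of $\Omega$ of dimension at least $4$, which is impossible.

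We apply Th.~\ref{ando} twice near $\Omega$, noting that $-K_{X_1}$ pulls back to $-K_{X_\Gamma}+G_1$, which is positive on $R_{G_2}$; and likewise in the opposite order. Thus, near the images of $\Omega$, the varieties $X_1$, $X_2$, $X_{12}$ are smooth, and so are $B_1:=\sigma_{12}(G_1)$, $B_2:=\sigma_{12}(G_2)$, and $\widetilde{B}_1:=\sigma_1(G_1)$. The map $X_1\to X_{12}$ is the blow-up of $B_2$. As $G_1$ is a union of fibers of $\sigma_{12}$, the strict transform $\widetilde{B}_1$ is the whole inverse image of $B_1$.

Let $p,q$ be the restrictions to $B_1$ of local equations of $B_2$, at a point $y\in\sigma_{12}(\Omega)$. Then $\widetilde{B}_1$ is the hypersurface $\{z_0p=z_1q\}$ in $B_1\times\pr^1$. Its smoothness along $\{y\}\times\pr^1$ means that $dp$ and $dq$ are independent at $y$. So $B_1$ and $B_2$ are transverse, and $G_1+G_2$ has simple normal crossings along $\Omega$.

A $3$-dimensional component of $\Omega$ is therefore a smooth connected component of $G_1\cap G_2\cap X_\Gamma$, and the determinant of its normal bundle is the restriction of $G_1+G_2$. By symmetry it is also the restriction of $G_1+G_3$. This is impossible, because the component contains a curve of $R_{G_2}$.
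\end{prg}

\begin{prg}\label{dimZ}
We show that $\dim Z=4$. This is clear if $T$ is a point, so we keep the setting of \ref{triple}.

Let $V'\subset\Nu(X_\Gamma)$ be the span of the restrictions of the divisors in $\K$. The kernel of the surjection $V'\to V$ consists of multiples of the class of a fiber. We claim that it is zero.

Let $J=\{G,G'\}$ be orthogonal. By \ref{triple} the divisors in $\K_J$ are disjoint from $G\cap G'\cap X_\Gamma$, which dominates $\Gamma$. So their span in $V'$ does not contain the class of a fiber, and it has dimension $s-2$. Next fix $G\in\K$. For $G'\in\K_G$, the span of $\{G'\}\cup\K_{\{G,G'\}}$ has dimension $s-1$. If $G',G''\in\K_G$ are orthogonal, both their spans contain $\{G',G''\}\cup\K_{\{G,G',G''\}}$, which has rank $s-1$ already in $V$; hence they coincide. By Lemma \ref{link}$(e)$, $\K_G$ spans a subspace of $V'$ of dimension $s-1$. The same argument, applied to the spans of $\{G\}\cup\K_G$, gives $\dim V'=s$, as claimed.

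The top self-intersection on $X_\Gamma$ is thus a quintic form $P$ on $V=\R\ph$. As in Lemma \ref{derivative}, $\ell_G$ divides $\partial_GP$ for every $G\in\K$. By \ref{triple} we have $\partial_JP=0$ for every orthogonal $J$ with $|J|=3$. Since $5$ is odd, Lemma \ref{parity} gives $P=0$.

In particular $L^5\cdot X_\Gamma=0$. Then $\pi(X_\Gamma)$ has dimension $4$, and it equals the image of a general fiber of $X_\Gamma\to\Gamma$. Two general points of $T$ lie on such a curve $\Gamma$, so that $Z=\pi(F)$.
\end{prg}

\begin{prg}\label{degree}
The morphism $(\pi,g)\colon X\to Z\times T$ is finite and surjective, and its degree $k$ is the degree of $\pi_{|F}$. Every $G\in\K$ is non-negative on the extremal rays contracted by $\pi$, while $L$ is zero on them. So $G$ is zero on them too, and it is the pullback of a Cartier divisor on $Z$. It follows that $\rho_Z=s$, and that $k$ divides $G^2\cdot(G')^2\cdot F$ for all $G,G'\in\K$.

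Suppose that $F$ is not a product of surfaces. Since $\rho_F\geq s\geq 9$, Th.~\ref{four} gives $\rho_F=s=9$. Hence $\NE(F)\cong\Psi$, and the loci of the extremal rays of $F$ are the divisors $G_{|F}$. Again by Th.~\ref{four}, $F$ is an eight-plane $4$-fold, and $G^2\cdot(G')^2\cdot F=1$ for suitable $G,G'$. Therefore $k=1$ and $X\cong F\times T$, which is the statement.
\end{prg}

\begin{prg}\label{last}
It remains to exclude that $F=S_1\times S_2$ with $S_1,S_2$ del Pezzo surfaces. Let $p_1,p_2$ be the projections. Every component of $G_{|F}$ is covered by curves $C$ with $-K_F\cdot C=1$ and $G\cdot C=-1$. Such a curve is a $(-1)$-curve in a fiber of $p_1$ or of $p_2$. Hence $G_{|F}=p_1^*G^{(1)}+p_2^*G^{(2)}$, where $G^{(a)}$ is a sum of pairwise disjoint $(-1)$-curves of $S_a$, each giving curves in $R_G$.

The divisor $N_i^{(a)}:=E_i^{(a)}+(E_i')^{(a)}$ is nef and has degree zero on its own components, so its square is zero. It is non-zero for $a=1,2$, because $N_i$ has numerical dimension $2$ on $F$. Thus the $s-2\geq 7$ divisors $N_i^{(a)}$ are unions of singular fibers of one conic bundle on $S_a$, with no common components. Such a conic bundle has at most $7$ singular fibers. We deduce that $s=9$, that $\rho_{S_a}=9$, and that each $E_i^{(a)}$ is a single curve. Then $E_1^2\cdot E_2^2\cdot F=2$, and since $\rho_F\neq\rho_Z$, we get $k=2$. In particular $\dim T>0$.

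Let $\iota$ be the involution of $X$ over $Z\times T$. It preserves $F$, and $Z=F/\iota$. An automorphism of $F$ either preserves or exchanges the two factors, since these correspond to the two connected components of the non-orthogonality graph of its exceptional divisors. If $\iota$ preserved them, the $14$ independent classes $p_a^*E_i^{(a)}$ would be invariant, against $\rho_Z=9$. So $\iota$ exchanges the factors. Its fixed locus in $F$ is an irreducible surface, which maps onto $\Sing(Z)$.

This holds for every general fiber $F$, and $(\pi,g)$ is open. Hence $\pi^{-1}(\Sing(Z))$ is an irreducible component of the fixed locus of $\iota$ in $X$. On the other hand a general fiber of $\pi$ is a smooth Fano variety, so it contains a fixed point of $\iota$, by the holomorphic Lefschetz formula. Thus a second component of the fixed locus surjects onto $Z$, and meets the first one. This contradicts the smoothness of the fixed locus, and concludes the proof.\qedhere
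\end{prg}
\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
Start with the contraction $g$ of $X$ to a point. Choose a face $\ph$ of $\Eff_g$ as in Prop.~\ref{existence}, replace $g$ with $g_\ph$, and repeat until the contraction is birational. By Lemma \ref{step}, the faces $\ph_1,\dotsc,\ph_m$ that we have used satisfy
$$\sum_{i=1}^m\dim\ph_i=\rho_X\quad\text{and}\quad\sum_{i=1}^m d(\ph_i)=n.$$
Since $\rho_X>2n$, for some $i$ we have $\dim\ph_i>2d(\ph_i)\geq 2$. Then $\ph_i$ is a core, and $d(\ph_i)\in\{2,4\}$ by Prop.~\ref{bound}. We conclude by Propositions \ref{two} and \ref{fourfold}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{structure} and \ref{threshold}]
A contraction of a product of smooth Fano varieties is a product of contractions. It follows that a product has independent centers if and only if its factors do. Hence Cor.~\ref{structure} follows from Th.~\ref{main} by induction on the dimension. If $a=0$ in that decomposition, then $\rho_X\leq 9b+2(n-4b)=2n+b\leq 9n/4$, and equality forces $n=4b$. This gives Cor.~\ref{threshold}.
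\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{sharp}
A product of $n/2$ del Pezzo surfaces of degree $6$ has independent centers and $\rho=2n$, and it has no factor as in Th.~\ref{main}. So the inequality in that theorem cannot be weakened.

By \cite[Theorems 1.1 and 1.5]{Sec} there are eight-plane $4$-folds with no small contraction, and they are not products of surfaces. They have independent centers by \cite[Prop.~8.8]{Cas25}. For every $n$ divisible by $4$, their products have $\rho=9n/4$ and no surface factor. So Cor.~\ref{threshold} is optimal too.
\end{example}

\begin{example}
The factor $X_0$ in Cor.~\ref{structure} can have arbitrarily large Picard number without being a product. For $n\geq 3$, let $X\subset(\pr^1)^{n+1}$ be a general divisor of degree $(1,\dotsc,1)$; it is Fano with $\rho_X=n+1$. Its elementary contractions are the projections onto $(\pr^1)^n$, which are blow-ups along a subvariety of codimension $2$. Its contractions of relative Picard number two are of fiber type. Hence $X$ has independent centers, and no two of its exceptional divisors are orthogonal.
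\end{example}

\begin{example}
The Fano model of the blow-up of $\pr^4$ at eight general points has $\rho=9$ and is not a product \cite[\S 11.1]{Cas25}. It has small contractions, and it is not an eight-plane $4$-fold. So without the hypothesis on the centers, the list of factors in Th.~\ref{main} must be enlarged. This example is compatible with the threshold $9n/4$, which suggests the following.
\end{example}

\begin{question}
Does every smooth Fano variety of dimension $n$ with $\rho>9n/4$ have a del Pezzo surface as a direct factor?
\end{question}

\begin{thebibliography}{BCHM}

\bibitem[AN]{AN} B.~Assarf and B.~Nill, \emph{A bound for the splitting of smooth Fano polytopes with many vertices}, J. Algebraic Combin. \textbf{43} (2016), 153--172.

\bibitem[AW]{AW} M.~Andreatta and J.~A.~Wi\'sniewski, \emph{A view on contractions of higher dimensional varieties}, Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math., vol.~62, 1997, pp.~153--183.

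\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Cas06]{Cas06} C.~Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier \textbf{56} (2006), 121--130.

\bibitem[Cas08]{Cas08} C.~Casagrande, \emph{Quasi-elementary contractions of Fano manifolds}, Compos. Math. \textbf{144} (2008), 1429--1460.

\bibitem[Cas12]{Cas12} C.~Casagrande, \emph{On the Picard number of divisors in Fano manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 363--403.

\bibitem[Cas24]{Cas24} C.~Casagrande, \emph{Fano $4$-folds with $b_2>12$ are products of surfaces}, Invent. Math. \textbf{236} (2024), 1--16.

\bibitem[Cas25]{Cas25} C.~Casagrande, \emph{Towards the classification of Fano $4$-folds with $b_2\geq 7$}, arXiv:2508.21207, 2025.

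\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[MM]{MM} S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\geq 2$}, Manuscripta Math. \textbf{36} (1981), 147--162; Erratum, \textbf{110} (2003), 407.

\bibitem[Nik]{Nik} V.~V.~Nikulin, \emph{On the Picard number of Fano $3$-folds with terminal singularities}, J. Math. Kyoto Univ. \textbf{34} (1994), 495--529.

\bibitem[PV]{PV} L.~Potyagailo and E.~Vinberg, \emph{On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. \textbf{80} (2005), 63--73.

\bibitem[Sec]{Sec} S.~A.~Secci, \emph{The blow-up of the cubic fourfold along eight planes is Fano}, arXiv:2610.25532, 2026.

\end{thebibliography}
\end{document}
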